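\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Uniqueness and nonexistence for supercritical nonlocal problems\\ in domains of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $\LL u=\lambda g(x)f(u)$ in a bounded domain of $\R^N$, $N\ge2$, where $\LL$ is the spectral or the restricted fractional Laplacian of order $2s$. For supercritical $f$, uniqueness for small $\lambda$ is known in star-shaped domains. We prove that for $s<\frac12$ the shape and the topology of the domain play no role. In every bounded Lipschitz domain the solution is unique for small $\lambda$ when $f$ is the exponential, a large power, or any increasing function which blows up at $1$, and $\LL u=u^p$ has no positive bounded solution for large $p$. The restriction $s<\frac12$ is optimal. For $f(u)=(1-u)^{-p}$ and $0<s<1$ we prove that uniqueness for small $\lambda$ holds in every smooth bounded domain if and only if $p(2s-1)<1$.
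\end{abstract}

\section{Introduction}

This paper concerns the problem
\[
(P)_\lambda\qquad\qquad \LL u=\lambda g(x)f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\]
where $\lambda>0$, $0<s<1$ and $\Omega\subset\R^N$ is a bounded domain, $N\ge2$. The operator $\LL$ is either the $s$-th power of the Dirichlet Laplacian of $\Omega$ (the \emph{spectral} operator) or the fractional Laplacian $(-\Delta)^s$ of $\R^N$ (the \emph{restricted} operator). All results hold for both. The function $f:[0,a_f)\to[0,\infty)$, $0<a_f\le\infty$, is always nondecreasing and locally Lipschitz. The two main classes are

\smallskip
(R)\quad $a_f=\infty$, $f(0)=1$ and $f(t)/t\to\infty$ as $t\to\infty$;

(S)\quad $a_f=1$, $f(0)=1$ and $f(t)\to\infty$ as $t\nearrow1$.
\smallskip

\noindent Convexity is not required. With $\delta(x):=\dist(x,\R^N\setminus\Omega)$, we assume throughout that

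\smallskip
(D)\quad $|B_r(x)\setminus\Omega|\ge\kappa r^N$ for some $\kappa>0$, all $x\in\partial\Omega$ and all $r>0$;

(G)\quad $g$ is positive, bounded and locally Lipschitz in $\Omega$, $|\nabla g|\le C_g\,g/\delta$, and $g(x)\le C_g\,g(y)$ if $\delta(x)\le2\delta(y)$.
\smallskip

\noindent Every bounded Lipschitz domain satisfies (D). Lipschitz functions with positive infimum satisfy (G), and so do the positive powers of $\delta$.

The question is whether the minimal solution of $(P)_\lambda$ is the only solution when $\lambda$ is small. We show that for $s<\frac12$ this is so in all such domains, provided $f$ grows fast enough (Theorem \ref{main} and Corollary \ref{cor}). For $f(t)=(1-t)^{-p}$ it is so in all smooth domains when $p(2s-1)<1$ (Theorem \ref{mems}). Both ranges are optimal (Theorem \ref{annulus}).

\medskip
\textbf{Notation:} $F(t):=\int_0^tf$. Functions on $\Omega$ are extended by zero. For a function $\mu\ge0$ we write
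\[
\mu(B):=\int_B\mu,\qquad V_r(x):=\int_{B_r(x)}\frac{\mu(y)}{|x-y|^{N-2s}}\,dy .
\]

\subsection{The local eigenvalue problem}

Let $N\ge3$. Pohozaev \cite{poh} proved that $-\Delta u=u^p$ has no positive solution with zero boundary values in a star-shaped domain when $p\ge\frac{N+2}{N-2}$. His identity also gives uniqueness for $-\Delta u=\lambda f(u)$ when $\lambda$ is small, $f$ is supercritical and $\Omega$ is star-shaped. See \cite{mcg,schmitt,schaaf}, and \cite{eg} for $f(u)=(1-u)^{-2}$. Other vector fields allow one to treat certain domains which are not star-shaped \cite{pas,schaaf,mp}.

Some hypothesis on the domain is unavoidable. An annulus carries a positive solution of $-\Delta u=u^p$ for every $p>1$ \cite{kw}, and at the critical exponent nontrivial homology with $\mathbb Z_2$ coefficients forces existence \cite{bc}.

\subsection{The nonlocal eigenvalue problem}

The known nonlocal results follow the same pattern. Nonexistence in star-shaped domains is proved in \cite{tan,bcps} for the spectral operator and in \cite{fw,rs} for the restricted one. Djitte, Fall and Weth \cite{dfw} extended it to domains which admit an outward vector field satisfying a global inequality.

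Our starting point is the paper of Cowan and Fazly \cite{cf}, which treats the spectral operator with $s=\frac12$. In star-shaped domains they obtained uniqueness for small $\lambda$ for convex $f$ in the class (S), and for suitably supercritical convex $f$ in the class (R). At $s=\frac12$ our results remove the geometric hypothesis from the first statement when $f$ blows up at most like a power, and show that it cannot be removed from the second (with $g=1$). For $s<\frac12$ it can be removed from both. We do not treat faster singularities at $s=\frac12$, and we do not determine the best growth exponent in Theorem \ref{main}.

The reason for the thresholds is that radial solutions in an annulus see a one-dimensional problem, and for $s<\frac12$ a nonlinearity can be supercritical even in dimension one. To exploit this in a general domain we use no identity on $\partial\Omega$. We consider the set where the reaction is strong, touch it by a ball at its point closest to $\partial\Omega$, and apply a local virial inequality at every scale around that point. Localized identities for Riesz kernels have recently been used for Liouville theorems in the whole space \cite{oai,llz}. The proof of Theorem \ref{mems} combines a touching argument with the blow-up method of \cite{nttv,tvz}, which was brought to the local MEMS equation in \cite{dww}.

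Let $G$ be the Green operator of $\LL$. Its kernel satisfies $0\le G(x,y)\le C|x-y|^{2s-N}$.

\begin{dfn}
A solution of $(P)_\lambda$ is a function $u\ge0$ with $\sup u<a_f$ and $u=\lambda G[gf(u)]$.
\end{dfn}

These are the bounded energy solutions, called regular energy solutions in \cite{cf}. Fix $\tau\in(0,a_f)$. For small $\lambda$ the map $u\mapsto\lambda G[gf(u)]$ is a contraction of $\{0\le u\le\tau\}$ in $L^\infty$. Its fixed point is the minimal solution $u_\lambda$, and $\|u_\lambda\|_\infty=O(\lambda)$. Uniqueness therefore follows once we know that all solutions tend to zero uniformly as $\lambda\to0$.

We shall use a mean value formula with averaged kernels, in the spirit of \cite{sil}. For a ball $B_\rho=B_\rho(0)$, the Poisson kernel and the Green function of $(-\Delta)^s$ with pole at the center are (see \cite{buc})
\[
\frac{c\,\rho^{2s}\,\one_{\{|x|>\rho\}}}{(|x|^2-\rho^2)^s|x|^N}\qquad\text{and}\qquad \frac{I(\rho/|x|)}{|x|^{N-2s}},\qquad I(t):=c'\int_0^{(t^2-1)_+}\frac{\vartheta^{s-1}}{(1+\vartheta)^{N/2}}\,d\vartheta .
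\]
Let $\gamma$ and $E$ be their averages in $\rho$ against a fixed probability density $\chi\in C_c^\infty(\frac12,1)$. Then $\gamma$ is a smooth probability density, as the substitution $\rho=t|x|$ shows, and
\begin{equation}\label{gamma}
\gamma+|\nabla\gamma|\le C(1+|x|)^{-N-2s},\qquad \gamma\ge c|x|^{-N-2s}\quad\text{for }|x|\ge1 .
\end{equation}
Moreover $E(x)=|x|^{2s-N}e(|x|)$, where $e$ is bounded, nonincreasing, positive on $(0,\frac14]$ and zero on $[1,\infty)$, and $te'(t)=\int(\rho\chi)'(\rho)I(\rho/t)\,d\rho$ is bounded. Setting $\gamma_r:=r^{-N}\gamma(\cdot/r)$ and $E_r:=r^{2s-N}E(\cdot/r)$, we get
\begin{equation}\label{omega}
-\nabla E_r(x)=\omega_r(x)\,x,\qquad c\,\one_{B_{r/4}}\le|x|^{N+2-2s}\omega_r(x)\le C\,\one_{B_r}.
\end{equation}

\begin{lemma}\label{basic}
Let $0\le\mu\in L^\infty(\Omega)$ and $u=G\mu$. The following hold for $x\in\Omega$, with constants depending only on $N,s,\kappa$.
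\begin{enumerate}
\item[(1)] $(-\Delta)^su=\mu-\KK u$ in $\Omega$, where $\KK u\ge0$ and
\[
\KK u(x)+\delta(x)|\nabla\KK u(x)|\le C\int\frac{u(y)\,dy}{(\delta(x)+|x-y|)^{N+2s}} .
\]
\item[(2)] If $2r\le\delta(x)$, then $u=\gamma_r*u+E_r*(\mu-\KK u)$ near $x$. In particular
\[
u(x)\le\gamma_r*u(x)+CV_r(x),\qquad |\nabla(u-E_r*\mu)(x)|\le Cr^{2s-1}\int\frac{u(y)\,dy}{(r+|x-y|)^{N+2s}} .
\]
\item[(3)] $V_{\delta(x)/2}(x)\le Cu(x)$.
\item[(4)] If $r\le\delta(x)$, then $\gamma_r*\one_\Omega(x)\le1-c\,(r/\delta(x))^{2s}$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} (1) For the restricted operator $\KK=0$. For the spectral one, let $p$ and $p_\Omega$ be the heat kernels of $\R^N$ and $\Omega$. The semigroup formula for fractional powers shows that $\KK$ has the symmetric kernel $c_s\int_0^\infty(p-p_\Omega)(t,x,y)\,t^{-1-s}dt\ge0$. Extended by zero for $t\le0$, the difference $p-p_\Omega$ is caloric in $\R\times\Omega$. It is at most $p$, and by the maximum principle it is at most $\sup\{p(t',x,y'):t'\le t,\ y'\in\partial\Omega\}$. Put $\ell=\delta(x)+|x-y|$. The two bounds give $(p-p_\Omega)(\cdot,\cdot,y)\le C\ell^{-N}\min\{1,t/\ell^2\}$ on $(-\infty,t]\times B_{\delta(x)/4}(x)$. The interior gradient estimate bounds $\delta(x)|\nabla_x(p-p_\Omega)|$ by the same quantity. Now integrate in $t$.

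(2) Write the Green representation formula at the center of $B_{r\rho}(x)$ and average in $\rho$. The two estimates follow from (1) and (\ref{gamma}).

(3) Green functions increase with the domain. For both operators, the Green function of the unit ball with pole at $0$ is at least $c|y|^{2s-N}$ on $B_{1/2}$. Compare with $B_{\delta(x)}(x)$.

(4) By (D) the set $B_{2\delta(x)}(x)\setminus\Omega$ has measure at least $\kappa\delta(x)^N$, and on it $\gamma_r(x-\cdot)\ge cr^{2s}\delta(x)^{-N-2s}$. \hfill$\Box$

\medskip
Convolution with $E_r$ gains almost $2s$ derivatives in H\"older spaces. Applying (2) finitely many times shows that every solution of $(P)_\lambda$ is locally Lipschitz in $\Omega$, and hence so is $gf(u)$.

\section{Uniqueness and nonexistence for $s<\frac12$}

\begin{thm}\label{main}
Let $0<s<\frac12$. There are positive constants $q,\eta,C$, depending only on $N,s,\kappa,C_g$, with the following property. Suppose that $0<\tau<a_f$ and
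\begin{equation}\label{hyp}
tf(t)\ge qF(t)\quad\text{for }\tau\le t<a_f,\qquad b:=\lambda(\diam\Omega)^{2s}\|g\|_\infty f(\tau)<\eta\tau .
\end{equation}
Then every solution of $(P)_\lambda$ satisfies $\|u\|_\infty\le Cb$.
\end{thm}

\begin{cor}\label{cor}
Let $0<s<\frac12$ and let $q$ be as above.
\begin{enumerate}
\item[(1)] Suppose that $f$ satisfies (S), or satisfies (R) and $\limsup_{t\to\infty}\frac{F(t)}{tf(t)}<\frac1q$. Then $u_\lambda$ is the only solution of $(P)_\lambda$ for small $\lambda$.
\item[(2)] If $p>1$ and $p\ge q-1$, the Dirichlet problem for $\LL u=g(x)u^p$ has no positive bounded solution.
\end{enumerate}
\end{cor}

\noindent\textbf{Proof:} Under (S) we have $F(t)\le f(t_0)+(1-t_0)f(t)$ for $t_0<t<1$, so $F/f\to0$ as $t\nearrow1$. Thus in (1) condition (\ref{hyp}) holds for a fixed $\tau$ and all small $\lambda$, and all solutions are $O(\lambda)$. In (2) it holds for all small $\tau$, and so $\|u\|_\infty=O(\tau^p)$ as $\tau\to0$. \hfill$\Box$

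\medskip
From now on in this section we absorb $\lambda$ into $f$ and write $\mu=gf(u)$. The first part of the next proposition is the virial inequality. The second part is a coercivity estimate which is specific to $s<\frac12$.

\begin{prop}\label{virial}
\begin{enumerate}
\item[(1)] Let $u$ be a solution, let $R\le r$, and suppose that $\delta\ge2r$ on $B_R=B_R(0)$. Put $h=u-E_r*\mu$. Let $\psi\ge0$ be radial, nonincreasing, Lipschitz and zero outside $B_R$. Then
\begin{multline*}
\iint_{|x-y|<r/4}\frac{(\psi(y)-\psi(x))(|x|^2-|y|^2)}{|x-y|^{N+2-2s}}\,\mu(x)\mu(y)\\
\le C\int\psi\,(V_r+R|\nabla h|)\,\mu+C\int(\psi+R|\nabla\psi|)\,gF(u),
\end{multline*}
and the integrand on the left is nonnegative.
\item[(2)] If $\nu$ is a bounded function with compact support and $a\in\R^N$, then
\[
\iint\frac{(a\cdot(x-y))^2}{|x-y|^{N+2-2s}}\,\nu(x)\nu(y)\ge\frac{1-2s}{N-2s}\,|a|^2\iint\frac{\nu(x)\nu(y)}{|x-y|^{N-2s}} .
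\]
\end{enumerate}
\end{prop}

\noindent\textbf{Proof:} (1) Let $Y(x)=-\psi(x)x$. Since $\mu\nabla u=g\nabla F(u)$,
\[
-\int\mu\,Y\cdot\nabla(E_r*\mu)=\int\mu\,Y\cdot\nabla h+\int F(u)\dv(gY).
\]
By (G), $|\dv(gY)|\le Cg(\psi+R|\nabla\psi|)$. By (\ref{omega}) and symmetry in $x$ and $y$, the left side equals
\[
\frac12\iint(Y(x)-Y(y))\cdot(x-y)\,\omega_r(x-y)\,\mu(x)\mu(y).
\]
To justify this, replace $E_r$ by $\min\{E_r,k\}$ and let $k\to\infty$, using that $\mu$ and $Y$ are locally Lipschitz. Now
\[
2(Y(x)-Y(y))\cdot(x-y)=(\psi(y)-\psi(x))(|x|^2-|y|^2)-(\psi(x)+\psi(y))|x-y|^2 .
\]
The first term is nonnegative, and we bound $\omega_r$ from below in it. The second term contributes at most $C\int\psi V_r\mu$ in absolute value.

(2) Let $|a|=1$, and let $c|\xi|^{-2s}$ be the Fourier transform of $|x|^{2s-N}$. The kernel on the left is $-\frac1{N-2s}(a\cdot x)\,\partial_a|x|^{2s-N}$. Its Fourier transform is
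\[
\frac{c}{N-2s}\,\partial_a\big((a\cdot\xi)|\xi|^{-2s}\big)=\frac{c\,|\xi|^{-2s}}{N-2s}\Big(1-2s\frac{(a\cdot\xi)^2}{|\xi|^2}\Big),
\]
and Plancherel's theorem gives the result. \hfill$\Box$

\medskip
The next lemma shows that the mass of $\mu$ decays around a point which is touched by a ball where the reaction is weak. Its proof follows that of the theorem.

\begin{lemma}\label{decay}
Let $s<\frac12$ and $C_0\ge1$. There is $C_1=C_1(N,s,\kappa,C_g,C_0)$ such that the following holds whenever $m\ge C_1$, $0<\sigma<1$ and $m\sigma\ge C_1$. Let $u$ be a solution, let $z\in\Omega$ satisfy $\delta(z)=u(z)=g(z)=1$, let $\bar z$ be a nearest point of $\partial\Omega$, and put $\eta=f(1)$. Assume that
\begin{enumerate}
\item[(a)] $\int u(y)(1+|y-z|)^{-N-2s}dy\le C_0$;
\item[(b)] $u\le2$ and $\mu\le C_0\eta$ in $B_1(\bar z)\cap B_{1/2}(z)$;
\item[(c)] $tf(t)\ge mF(t)$ for $1\le t<a_f$.
\end{enumerate}
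If $0<t\le\frac14$ and
\begin{equation}\label{gap}
u\le1-\sigma+C_0V_{t/(800m)}\qquad\text{in }B_{2t/3}(z),
\end{equation}
then, with $C(m)$ depending on $m$ and on the same parameters as $C_1$,
\begin{equation}\label{rec}
\mu(B_{t/12}(z))\le C_1m^N3^{-m}\,\mu(B_t(z))+C(m)\,\eta\,t^N .
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{main}:} We shall choose, in this order, a large $m$, a small $\eta$ and a large $q\ge m$. Constants $c,C$ do not depend on these three numbers. Consider the set
\[
A:=\{x\in\Omega:\ u(x)\ge\tau,\ \ \delta(x)^{2s}\mu(x)\ge\eta\,u(x)\}.
\]
If $A$ is empty, then $\delta^{2s}\mu\le\eta u+b$ in $\Omega$. Lemma \ref{basic}(2) and (4) with $r=\delta(x)/2$ give
\[
u(x)\le(1-c+C\eta)\|u\|_\infty+Cb ,
\]
which proves the theorem if $\eta$ is small. We assume that $A\ne\emptyset$ and derive a contradiction.

\emph{Step 1: normalization.} Since $\mu$ is bounded, $A$ is a compact subset of $\Omega$. Let $z$ minimize $\delta$ on $A$. As $b<\eta\tau$, we have $u(z)>\tau$. Points slightly closer to $\partial\Omega$ are not in $A$, so $\delta(z)^{2s}\mu(z)=\eta u(z)$. We dilate space, multiply $u$ by a constant, and move a constant factor from $g$ to $f$. Since (D), (G) and (\ref{hyp}) are invariant, we may assume
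\[
\delta(z)=u(z)=g(z)=1,\qquad f(1)=\eta,\qquad\tau<1 .
\]
Then $g\ge1/C_g$ on $\{\delta\ge\frac12\}$, and the choice of $z$ gives
\begin{equation}\label{strip}
\delta^{2s}\mu\le\eta\max\{u,1\}\qquad\text{in }\{0<\delta<1\}.
\end{equation}
Put $\rho_0=1/(3200m)$. By Lemma \ref{basic}(4),
\begin{equation}\label{sigma}
\gamma_{\rho_0}*\one_\Omega\le1-4\sigma\quad\text{in }B_{1/2}(z),\qquad\text{where }\sigma:=c\,m^{-2s}.
\end{equation}
Because $s<\frac12$, we have $m\sigma\to\infty$ as $m\to\infty$.

\emph{Step 2: $u$ hardly exceeds its value at $z$.} The function $F(t)t^{-q}$ is nondecreasing for $t\ge1$, and $F(1+\frac\sigma2)\ge\sigma\eta/2$ if $1+\frac\sigma2<a_f$. Hence for $1+\sigma\le t<a_f$,
\begin{equation}\label{growth}
f(t)\ge\frac{qF(t)}t\ge\Lambda t,\qquad\Lambda:=\frac{q\sigma\eta}8 .
\end{equation}
Once $m$ and $\eta$ are fixed, $\Lambda$ is as large as we wish.

Let $B=B_{1/8}(y)$ with $\delta(y)\ge1$. Lemma \ref{basic}(3) gives $\mu(B)\le C\inf_Bu$. For large $\Lambda$ this and (\ref{growth}) exclude $\inf_Bu\ge1+\sigma$. Thus $\mu(B)\le C$. By (\ref{growth}) again, the function $w:=u\one_{\{u>1+\sigma,\ \delta\ge1\}}$ satisfies
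\begin{equation}\label{w}
\int_{B_1(y)}w\le C/\Lambda\qquad\text{for all }y\in\R^N .
\end{equation}

On $\{\frac12\le\delta<1\}$, (\ref{strip}) and (\ref{growth}) give $u\le1+\sigma$ and $\mu\le4\eta$. Let $M=\max\{1+\sigma,\sup_{\{\delta<1\}}u\}$, so that $u\le M\one_\Omega+w$. If $0<\delta(x)<\frac12$, apply Lemma \ref{basic}(2) and (4) with $r=\delta(x)/2$. By (\ref{strip}), $V_r(x)\le C\eta M$. Since $w=0$ in $B_{1/2}(x)$, (\ref{gamma}) and (\ref{w}) give $\gamma_r*w(x)\le C/\Lambda$. Therefore
\[
u(x)\le(1-c+C\eta+C/\Lambda)M\le(1-c/2)M .
\]
It follows that $M=1+\sigma$, that is, $u\le(1+\sigma)\one_\Omega+w$ in $\R^N$.

Together with (\ref{sigma}), this gives $\gamma_{\rho_0}*u\le1-3\sigma+C\rho_0^{-N}/\Lambda\le1-2\sigma$ in $B_{1/2}(z)$, if $q$ is large. By Lemma \ref{basic}(2),
\begin{equation}\label{top}
u\le1-2\sigma+C_0V_{\rho_0}\qquad\text{in }B_{1/2}(z).
\end{equation}
Here $C_0$ is independent of $m,\eta,q$. After enlarging it, (a), (b) and (c) of Lemma \ref{decay} also hold. We take $m$ so large that $m\ge C_1$ and $m\sigma\ge C_1$.

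\emph{Step 3: iteration.} Let $t_j=12^{-j}/4$ and $\beta=2^{-m}$. We claim that
\begin{equation}\label{claim}
\mu(B_{t_j}(z))\le\beta\,t_j^N\qquad\text{for all }j\ge1 .
\end{equation}
Choose $m$ so large that $m^N3^{-m}$ is much smaller than $\beta$, and then $\eta$ so small that $12^NC(m)\eta\le\beta/2$. For $t=t_0$, condition (\ref{gap}) follows from (\ref{top}), and $\mu(B_{t_0}(z))\le C$ by Lemma \ref{basic}(3). So (\ref{rec}) gives (\ref{claim}) for $j=1$.

Suppose (\ref{claim}) holds for the indices $1,\dots,j$, and let $x\in B_{2t_j/3}(z)$. Then $B_{\rho_0}(x)\subset B_{t_1}(z)$, and $|x-y|\ge|y-z|/3$ for $y\notin B_{t_j}(z)$. Hence
\[
V_{\rho_0}(x)-V_{t_j/(800m)}(x)\le\Big(\frac{t_j}{800m}\Big)^{2s-N}\mu(B_{t_j}(z))+C\sum_{i=1}^jt_i^{2s-N}\mu(B_{t_i}(z))\le Cm^N\beta .
\]
For large $m$ the right side is at most $\sigma/C_0$. So (\ref{top}) yields (\ref{gap}) with $t=t_j$, and (\ref{rec}) gives
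\[
\mu(B_{t_{j+1}}(z))\le\big(C_1m^N3^{-m}\beta+C(m)\eta\big)t_j^N\le\beta\,t_{j+1}^N .
\]
This proves (\ref{claim}). Consequently $V_{\rho_0}(z)\le C\beta$, and (\ref{top}) gives
\[
1=u(z)\le1-2cm^{-2s}+C2^{-m}.
\]
This is false for large $m$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{decay}:} Let $R=t/2$, and place the origin at the point $z+\frac R3(\bar z-z)$. Then
\[
B_{R/3}\subset B_1(\bar z)\cap B_{1/2}(z),\qquad B_{t/12}(z)\subset B_{R/2},\qquad B_R\subset B_{2t/3}(z).
\]
Put
\[
d(x)=1-\frac{|x|^2}{R^2},\qquad\psi=d_+^m,\qquad\rho(x)=\frac{R\,d(x)}{100m},\qquad S=B_R\setminus B_{R/3},\qquad S^+=S\cap\{u>1\}.
\]
We apply Proposition \ref{virial}(1) with $r=\frac18$, and denote its left side by $\mathcal V$. In $B_R$ we have $V_r\le Cu$ and $|\nabla h|\le C$, by Lemma \ref{basic} and (a). Also $R|\nabla\psi|\le2md^{m-1}$. On $B_R\setminus S^+$ we have $u\le2$, $\mu\le C\eta$ and $gF(u)\le u\mu\le C\eta$, by (b), (G) and the monotonicity of $f$. On $S^+$ we have $m\,gF(u)\le u\mu$ by (c). Therefore
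\begin{equation}\label{upper}
\mathcal V\le C\int_{S^+}d^{m-1}u\,\mu+Cm\eta t^N .
\end{equation}

To bound $\mathcal V$ from below, take a maximal family of points $a_i\in S$ for which the balls $B_{\rho(a_i)/3}(a_i)$ are disjoint. The function $\rho$ has Lipschitz constant at most $\frac1{50}$ on $B_R$. Hence the balls $B_{\rho(a_i)}(a_i)$ cover $S$, the balls $Q_i:=B_{3\rho(a_i)}(a_i)$ have bounded overlap, and $B_{\rho(x)}(x)\subset Q_i$ for $x\in B_{\rho(a_i)}(a_i)$. On $Q_i$ we have $|d-d(a_i)|\le d(a_i)/(10m)$, so $d^{m-1}$ is comparable to $d(a_i)^{m-1}$. For $x,y\in Q_i$ it follows that
\[
(\psi(y)-\psi(x))(|x|^2-|y|^2)\ge cmR^{-2}d(a_i)^{m-1}(|x|^2-|y|^2)^2 .
\]
Since $|x|^2-|y|^2=(x+y)\cdot(x-y)$ and $|x+y-2a_i|\le R/m$, we also have
\[
(|x|^2-|y|^2)^2\ge2(a_i\cdot(x-y))^2-R^2m^{-2}|x-y|^2 .
\]
The integrand of $\mathcal V$ is nonnegative, so we may discard all pairs outside the sets $Q_i\times Q_i$. We apply Proposition \ref{virial}(2) to $\nu=\mu\one_{Q_i}$ and recall that $|a_i|\ge R/3$. For large $m$ this gives
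\begin{equation}\label{lower}
\mathcal V\ge cm\sum_id(a_i)^{m-1}\iint_{Q_i\times Q_i}\frac{\mu(x)\mu(y)}{|x-y|^{N-2s}}\ge cm\int_Sd^{m-1}\,W\mu,\qquad W(x):=V_{\rho(x)}(x).
\end{equation}

We now compare $u$ with $W$ on $S^+$. Where $d\ge\frac14$ we have $\rho(x)\ge t/(800m)$, so (\ref{gap}) gives
\begin{equation}\label{inner}
C_0W\ge u-1+\sigma\ge\sigma u .
\end{equation}
Where $d<\frac14$ we use $\mu(B_t(z))\le Ct^{N-2s}$, which follows from Lemma \ref{basic}(3) and $u(z)=1$. There (\ref{gap}) gives
\[
u\le1+C_0W+C_0\rho(x)^{2s-N}\mu(B_t(z))\le C_0W+C(m/d)^N .
\]
Insert these two bounds into (\ref{upper}), taking $m\ge N+1$, and combine with (\ref{lower}):
\[
m\int_Sd^{m-1}W\mu\le\frac C\sigma\int_Sd^{m-1}W\mu+Cm^N4^{-m}\mu(B_t(z))+Cm\eta t^N .
\]
The integral is finite because $\mu$ is bounded. If $m\sigma$ is large, the first term on the right is absorbed by the left side.

On $S^+\cap B_{R/2}$ we have $d\ge\frac34$, and $mW\ge1$ by (\ref{inner}). Thus
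\[
\mu(S^+\cap B_{R/2})\le Cm^N3^{-m}\mu(B_t(z))+Cm(4/3)^m\eta t^N .
\]
The rest of $B_{R/2}$ has mass at most $C\eta t^N$, and (\ref{rec}) follows. \hfill$\Box$

\section{Uniqueness for singular nonlinearities}

In this section $0<s<1$ and $\Omega$ is of class $C^{1,1}$.

\begin{thm}\label{mems}
Suppose that $f$ satisfies (S) and $f(t)\le C(1-t)^{-p}$ for some $p>0$ with $p(2s-1)<1$. Then $u_\lambda$ is the only solution of $(P)_\lambda$ for small $\lambda$.
\end{thm}

For $s\le\frac12$ every $p$ is allowed. The usual MEMS exponent $p=2$ is allowed for $s<\frac34$. We begin with a linear estimate.

\begin{prop}\label{holder}
Let $0<\alpha<s$, $0\le\mu\in L^\infty(\Omega)$ and $u=G\mu$. Then $[u]_{C^\alpha(\R^N)}\le C(\Omega,s,\alpha)M_\alpha(\mu)$, where
\[
M_\alpha(\mu):=\sup\big\{r^{2s-N-\alpha}\mu(B_r(x)):\ x\in\Omega,\ 0<r\le\delta(x)/2\big\}.
\]
\end{prop}

\noindent\textbf{Proof:} Let $M_\alpha(\mu)=1$, so that $V_r(x)\le Cr^\alpha$ for $r\le\delta(x)/2$. We use the bound
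\[
G(x,y)\le C|x-y|^{2s-N}\min\big\{1,\ \delta(x)^s\delta(y)^s|x-y|^{-2s}\big\}.
\]
It is proved in \cite{cs} for the restricted operator, whose Green function dominates the spectral one \cite{sv}. For $\rho\ge\delta(x)/2$, the set $B_\rho(x)\cap\{t\le\delta<2t\}$ is covered by $C(\rho/t)^{N-1}$ balls of radius $t/2$ centered in it. Summing over dyadic $t\le3\rho$ gives $\int_{B_\rho(x)}\delta^s\mu\le C\rho^{N-s+\alpha}$. Since $\alpha<s$,
\[
u(x)\le CV_{\delta(x)/2}(x)+C\delta(x)^s\sum_{i\ge0}(2^i\delta(x))^{\alpha-s}\le C\delta(x)^\alpha .
\]
It remains to consider $x,x'$ with $t:=|x-x'|<r:=\delta(x)/8$. By Lemma \ref{basic}(2) and the last bound, $|\nabla(u-E_r*\mu)|\le Cr^{\alpha-1}$ in $B_r(x)$. Finally,
\[
|E_r*\mu(x)-E_r*\mu(x')|\le CV_{2t}(x)+CV_{3t}(x')+Ct\int_{2t\le|x-y|<2r}\frac{\mu(y)\,dy}{|x-y|^{N+1-2s}}\le Ct^\alpha .
\]
\hfill$\Box$

\medskip
We now pass to $\R^{N+1}$, with points $X=(x,\zeta)$ and balls $\BB_r$, and identify $\R^N$ with $\{\zeta=0\}$. Put $d\varpi=|\zeta|^{1-2s}dX$ and $L_sZ=\dv(|\zeta|^{1-2s}\nabla Z)$. We use Harnack's inequality and the local bound for subsolutions of $L_s$ \cite{fks}, and the interior gradient estimate for solutions which are even in $\zeta$ \cite{stv}. The hypothesis on $p$ allows us to fix $\alpha$ with
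\begin{equation}\label{alpha}
\max\{0,2s-1\}<\alpha<\min\Big\{s,\frac{2s}{p+1}\Big\}.
\end{equation}

\begin{dfn}
Let $\mathcal O$ be $\R^{N+1}$ or a ball centered on $\R^N$. A function $Z\ge0$, $Z\not\equiv0$, is admissible in $\mathcal O$ if
\begin{itemize}
\item $Z$ is even in $\zeta$ and belongs to $C^\alpha_{loc}(\mathcal O)\cap H^1_{loc}(\mathcal O,d\varpi)$;
\item $L_sZ$ is a nonnegative measure supported in $K(Z):=\{x\in\R^N\cap\mathcal O:Z(x,0)=0\}$;
\item for every $x_0\in\R^N$ and every $\phi=\phi(\rho)\in C_c^\infty(\mathcal O)$, where $\rho=|X-x_0|$,
\begin{equation}\label{stat}
\int\Big\{\big((N-2s)\phi+\rho\phi'\big)|\nabla Z|^2-2\rho\phi'(\partial_\rho Z)^2\Big\}\,d\varpi=0 .
\end{equation}
\end{itemize}
\end{dfn}

An admissible function satisfies
\begin{equation}\label{ibp}
\int\nabla Z\cdot\nabla(\phi Z)\,d\varpi=0\qquad\text{for all }\phi\in C_c^\infty(\mathcal O).
\end{equation}
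Suppose that $Z_k\to Z$ locally uniformly, and that the $Z_k$ satisfy (\ref{ibp}) up to errors which tend to zero. Then $Z_k$ is bounded in $H^1_{loc}(d\varpi)$. If $Z$ also satisfies (\ref{ibp}), comparison of the two identities shows that the convergence in $H^1_{loc}(d\varpi)$ is strong. We use this twice. The proof of the next lemma is again postponed.

\begin{lemma}\label{flat}
If $Z$ is admissible and $z\in K(Z)$, then $\sup_{\BB_\rho(z)}Z=o(\rho^s)$ as $\rho\to0$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{mems}:} By Proposition \ref{holder} it suffices to show that $M_\alpha(\lambda gf(u))\to0$ as $\lambda\to0$, uniformly over all solutions $u$. Suppose instead that there are solutions $u_k$ with $\lambda_k\to0$ and $M_k:=M_\alpha(\lambda_kgf(u_k))\ge c>0$.

\emph{Step 1: blow-up.} Choose a ball $B_{r_k}(x_k)$ which realizes at least half of the supremum $M_k$, and put $\theta_k=M_kr_k^\alpha$. Lemma \ref{basic}(3) and $u_k<1$ give $\theta_k\le C$. Define
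\[
\tilde u_k(x)=\frac{u_k(x_k+r_kx)}{\theta_k},\qquad v_k=\frac1{\theta_k}-\tilde u_k>0,\qquad f_k(t)=\frac{\lambda_kr_k^{2s}}{\theta_k}f(\theta_kt),\qquad g_k(x)=g(x_k+r_kx).
\]
Then $\tilde u_k$ solves $\LL\tilde u_k=\mu_k:=g_kf_k(\tilde u_k)$ in a dilated domain $\Omega_k$, with distance function $\delta_k$. We have
\[
M_\alpha(\mu_k)=1,\qquad\mu_k(B_1)\ge\tfrac12,\qquad[v_k]_{C^\alpha(\R^N)}\le C,\qquad v_k\ge c\quad\text{outside }\Omega_k .
\]
By (\ref{alpha}), $r_k^{2s}\theta_k^{-1-p}=M_k^{-1-p}r_k^{2s-\alpha(1+p)}$ is bounded. Hence
\begin{equation}\label{small}
f_k(t)\le\E_k\,(\theta_k^{-1}-t)^{-p},\qquad\E_k\to0 .
\end{equation}
In particular $\inf_{B_1}v_k\to0$. Along a subsequence, $v_k\to v\ge0$ locally uniformly in $\R^N$. The set $K=\{v=0\}$ is nonempty, and $\mu_k\to0$ locally uniformly outside $K$.

We claim that $v\not\equiv0$. Otherwise $\delta_k(0)\to\infty$. Since $\tilde u_k\le C\delta_k^\alpha$, Lemma \ref{basic}(1) gives $\KK\tilde u_k\le C\delta_k^{\alpha-2s}\to0$ on $B_8$. Then Lemma \ref{basic}(2) and dominated convergence give the contradiction
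\[
c\le E_8*\mu_k(0)=\gamma_8*v_k(0)-v_k(0)+E_8*\KK\tilde u_k(0)\to0 .
\]

\emph{Step 2: a touching point.} Take a point where $v>0$, and let $z$ be a nearest point of $K$. Since $v_k(z)\to0$, the H\"older bound gives $r>0$ with $B_{2r}(z)\subset\Omega_k$ for large $k$. There is a ball $B=B_R(x_0)\subset B_r(z)$ with $z\in\partial B$ and $\overline B\cap K=\{z\}$. For $R'<R$ we have $(-\Delta)^sv_k\ge-\mu_k\ge-o(1)$ in $B_{R'}(x_0)$. The Poisson formula in this ball, followed by the limits $k\to\infty$ and $R'\to R$, gives
\[
v(x)\ge c\int_{\R^N\setminus B}\Big(\frac{R^2-|x-x_0|^2}{|y-x_0|^2-R^2}\Big)^s\frac{v(y)}{|x-y|^N}\,dy\qquad\text{for }x\in B .
\]
By continuity $v$ is positive somewhere outside $\overline B$. Therefore
\begin{equation}\label{hopf}
v(x)\ge c\,(R-|x-x_0|)^s\qquad\text{in }B .
\end{equation}

\emph{Step 3: the limit is admissible.} Let $U_k$ be the extension of $\tilde u_k$, to the half-space for the restricted operator \cite{caffs} and to the half-cylinder for the spectral one \cite{ct,st,cdds}. Reflect it evenly. In both cases $Z_k:=\theta_k^{-1}-U_k$ is positive, has trace $v_k$, and satisfies
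\[
L_sZ_k=c_s\,\mu_k\,dx|_{\{\zeta=0\}}\qquad\text{in }\BB_r(z),
\]
with a constant $c_s>0$. For a suitable $c>0$ the potential $W_k(X)=c\int_{B_r(z)}|X-y|^{2s-N}\mu_k(y)\,dy$ satisfies the same equation with the opposite sign. Since $M_\alpha(\mu_k)=1$, it is bounded in $C^\alpha$, as in the proof of Proposition \ref{holder}. The function $Z_k+W_k$ is a positive even solution, and it is bounded at $z$. By Harnack's inequality and the gradient estimate, $Z_k$ is bounded in $C^\alpha_{loc}(\BB_r(z))$.

Let $Z$ be a locally uniform limit. Its trace is $v$, and $L_sZ$ is a nonnegative measure supported in $K$, so $Z$ satisfies (\ref{ibp}). On $B_r(z)$ we have $v_k\le C$ and $\int\mu_k\le C$. By (\ref{small}), $v_k\mu_k\le\vartheta\mu_k+C\E_k\vartheta^{-p}$ there for every $\vartheta>0$. Thus $\int_{B_r(z)}v_k\mu_k\to0$, and $Z_k\to Z$ strongly in $H^1_{loc}(d\varpi)$.

To verify (\ref{stat}), let $Y=\phi(\rho)(X-x_0')$, where $x_0'\in\R^N$ is the center of $\phi$, and multiply the equation for $Z_k$ by $Y\cdot\nabla Z_k$. This is legitimate because $\mu_k$ is locally Lipschitz, so that $\nabla_xZ_k$ and $\zeta^{1-2s}\partial_\zeta Z_k$ are continuous in $\{\zeta\ge0\}$. We find that the left side of (\ref{stat}) for $Z_k$ is a constant multiple of
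\[
\int_{\R^N}\mu_k\,Y\cdot\nabla\tilde u_k=-\int_{\R^N}\Phi_k(\tilde u_k)\dv_x(g_kY),\qquad\Phi_k(t):=\int_{\inf_{B_r(z)}\tilde u_k}^tf_k .
\]
By (G), $|\dv_x(g_kY)|\le Cg_k$. By (\ref{small}) and the monotonicity of $f_k$, we have on $B_r(z)$
\[
0\le\Phi_k(\tilde u_k)\le\int_0^C\min\{f_k(\tilde u_k),\E_kt^{-p}\}\,dt\le\vartheta f_k(\tilde u_k)+C\E_k\vartheta^{-p}\qquad\text{for every }\vartheta>0 .
\]
So these integrals tend to zero, and $Z$ is admissible in $\BB_r(z)$. Now (\ref{hopf}) contradicts Lemma \ref{flat}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{flat}:} We use Almgren's frequency function and Federer's dimension reduction; compare \cite{caffs,tvz}. For $x\in\R^N\cap\mathcal O$ put
\[
H(x,\rho)=\rho^{2s-N-1}\int_{\partial\BB_\rho(x)}|\zeta|^{1-2s}Z^2,\qquad D(x,\rho)=\rho^{2s-N}\int_{\BB_\rho(x)}|\nabla Z|^2d\varpi,\qquad\NN=\frac DH .
\]
Here $H>0$, since $Z>0$ for $\zeta\ne0$ by the strong maximum principle. From (\ref{ibp}) and (\ref{stat}), for almost every $\rho$,
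\[
D=\rho^{2s-N}\int_{\partial\BB_\rho(x)}|\zeta|^{1-2s}Z\,\partial_\rho Z,\qquad H'=\frac{2D}\rho,\qquad D'=2\rho^{2s-N}\int_{\partial\BB_\rho(x)}|\zeta|^{1-2s}(\partial_\rho Z)^2 .
\]
Thus $(\log H)'=2\NN/\rho$. By the Cauchy--Schwarz inequality, $\NN(x,\cdot)$ is nondecreasing, and it is constant only if $Z$ is homogeneous about $x$. Since $Z$ is a subsolution, $\sup_{\BB_{\rho/2}(x)}Z^2\le CH(x,\rho)$. It therefore suffices to prove that $\NN(z,0+)>s$.

We first construct blow-ups. If $x\in K(Z)$, then $H(x,\rho)=O(\rho^{2\alpha})$, which forces $\NN(x,0+)\ge\alpha$. By monotonicity,
\begin{equation}\label{dec}
H(x,t)\le(t/\rho)^{2\alpha}H(x,\rho)\qquad\text{for }t\le\rho,\ x\in K(Z).
\end{equation}
Fix $x\in K(Z)$ and put $Z_\rho(X)=H(x,\rho)^{-1/2}Z(x+\rho X)$. These functions are admissible. They are locally uniformly bounded as $\rho\to0$, because $\NN(x,\cdot)$ is bounded near $0$. Applying (\ref{dec}) to them gives $Z_\rho\le C\dist(\cdot,K(Z_\rho))^\alpha$ on compact sets. With the gradient estimate away from $K(Z_\rho)$, this bounds them in $C^\alpha_{loc}$. So a subsequence converges locally uniformly, and strongly in $H^1_{loc}(d\varpi)$. The limit is admissible in $\R^{N+1}$ and has constant frequency at $0$. Hence it is homogeneous of degree $\NN(x,0+)$.

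Suppose that $\NN(z,0+)\le s$. Then there are admissible functions in $\R^{N+1}$ which are homogeneous of some degree in $[\alpha,s]$. Among them choose one, again called $Z$, for which the subspace $T\subset\R^N$ of translations leaving it invariant has the largest dimension. Clearly $T\subset K(Z)$.

Suppose that $x\in K(Z)\setminus T$. Since $H(x,\rho)\le C\rho^{2s}$ for large $\rho$, monotonicity gives $\NN(x,0+)\le s$. A blow-up at $x$ is invariant under $T$. By the homogeneity of $Z$ it is also invariant in the direction $x$. This contradicts the choice of $Z$, so $K(Z)=T$.

If $T=\R^N$, then $Z=c|\zeta|^{2s}$, whose degree is larger than $s$. Hence $\dim T\le N-1$. Testing $L_sZ$ with a radial cut-off and using the $C^\alpha$ bound, we get
\[
(L_sZ)(\BB_t(x))\le Ct^{N-2s+\alpha}\qquad\text{locally uniformly in }x\in T .
\]
By (\ref{alpha}), $N-2s+\alpha>N-1$, and so $L_sZ=0$. As $Z\ge0$ and $Z(0)=0$, Harnack's inequality gives $Z\equiv0$, a contradiction. \hfill$\Box$

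\section{Nonuniqueness in an annulus}

The following result shows that the ranges in Corollary \ref{cor} and Theorem \ref{mems} cannot be enlarged. Part (1) is the usual radial construction, as in \cite{kw}.

\begin{thm}\label{annulus}
Let $\Omega=\{1<|x|<2\}$ and $g=1$.
\begin{enumerate}
\item[(1)] Let $s\ge\frac12$ and $p>1$. Then the Dirichlet problem for $\LL u=u^p$ has a positive bounded solution. For $f(t)=(1+t)^p$ and for $f(t)=e^t$, problem $(P)_\lambda$ has at least two solutions for all small $\lambda$.
\item[(2)] Let $p>0$, $p(2s-1)\ge1$ and $f(t)=(1-t)^{-p}$. Then $(P)_\lambda$ has at least two solutions for all small $\lambda$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof:} Let $\mathcal H$ be the space of radial functions of finite energy $\|u\|^2=\langle\LL u,u\rangle$. By interpolation between $L^2$ and $H^1_0$, their profiles lie in $H^s(\R)$, with norm at most $C\|u\|$. So for $s\ge\frac12$ the space $\mathcal H$ embeds compactly in $L^k$ for all $k<\infty$. For $s>\frac12$ it embeds in $L^\infty$. For $s=\frac12$, Trudinger's inequality in one dimension \cite{oz} bounds $\int e^{k|u|}$ on bounded subsets of $\mathcal H$, for every $k$. Extend $f$ by $f(0)$ to $t<0$, and let
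\[
J(u)=\tfrac12\|u\|^2-\lambda\int_\Omega F(u).
\]
Since $G$ preserves radial functions, critical points of $J$ in $\mathcal H$ satisfy $u=\lambda G[f(u)]$. For the nonlinearities below, $f(u)$ lies in every $L^k$, so these critical points are bounded.

(1) By the embeddings above, the mountain pass theorem \cite{ar} applies. For $f(t)=t^p$ it gives a positive solution. For the other two nonlinearities, $J\ge\frac14$ on the unit sphere when $\lambda$ is small, and we obtain a solution with $J\ge\frac14$. It differs from $u_\lambda$, because $J(u_\lambda)\to0$ as $\lambda\to0$.

(2) Here $s>\frac12$. For small $\E>0$ let $f_\E=f$ on $(-\infty,1-\E]$, and $f_\E(t)=f(1-\E)\,t^2/(1-\E)^2$ for $t>1-\E$. Let $F_\E$ and $J_\E$ be the corresponding primitive and functional. For $t\ge0$ we have
\[
f_\E(t)\ge t^2,\qquad tf_\E(t)\ge3F_\E(t)-C,
\]
with $C$ independent of $\E$. Indeed, $F/f\to0$ at $1$, and $tf_\E-3F_\E$ is constant for $t\ge1-\E$.

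Choose $\rho$ so that $\|u\|\le\rho$ implies $|u|\le\frac12$. Fix any $\lambda$ so small that $J_\E\ge\rho^2/4$ on the sphere of radius $\rho$ and $J(u_\lambda)<\rho^2/4$; this condition does not depend on $\E$. The mountain pass theorem gives critical points $u^\E$ with $\rho^2/4\le J_\E(u^\E)\le C$. From here on, constants may depend on $\lambda$ but not on $\E$. It follows that $\|u^\E\|\le C$, and hence $\mu^\E:=\lambda f_\E(u^\E)$ satisfies $\int\mu^\E\le C$.

Since $\mu^\E$ is radial, $\mu^\E(B_r(x))\le Cr^{N-1}$. Proposition \ref{holder} with $\alpha=2s-1$ gives $[u^\E]_{C^{2s-1}}\le C$. If $u^\E$ took the value $1-\E$ on some sphere, we would have
\[
C\ge\int\mu^\E\ge c\int_0^{c}\frac{dt}{(\E+Ct^{2s-1})^p}.
\]
The right side tends to infinity as $\E\to0$, because $p(2s-1)\ge1$. So $u^\E<1-\E$ for small $\E$, and then $u^\E$ is a solution of $(P)_\lambda$ different from $u_\lambda$. \hfill$\Box$

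\end{document}
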